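\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\hh}{\mathfrak h}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\it Proof.}\ }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{\bf Green's Function Approach to the Quantization Condition for $N$ Atoms in a Harmonic Trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\it The Green's function of any fixed number of atoms in a weak harmonic trap is expressed through the free-space Green's function, scattering states and scattering matrix. The formula holds for short-range interactions, central or not, at every continuum energy other than a threshold or an eigenvalue. It includes rearrangement, breakup and recombination channels. It extends the two-atom quantization condition to $N$ atoms, and it recovers the whole scattering matrix from the trap eigenstates in a window of four oscillator quanta. Away from the levels of decoupled subsystems, the condition gives all levels with their multiplicities below the three-cluster threshold, and for three atoms with non-resonant pairs also above breakup.}
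\end{abstract}

Optical tweezers and deep lattices can hold a chosen small number of atoms in a nearly harmonic well, and the levels of such a system measure the interaction. Sinha Roy [1] expanded the Green's function of two trapped atoms in oscillator states and obtained their levels as the zeros of an infinite determinant. Busch, Englert, Rz\c{a}\.zewski and Wilkens [2] had solved the two-atom problem for a contact force. Their formula ties the levels to free-space scattering. It has been extended to energy-dependent phase shifts and higher partial waves [3], to finite-range corrections [4], and to coupled channels [5]. All these relations concern two bodies or two clusters. Three trapped atoms are solvable for zero range and infinite scattering length [6], and the widths of trapped few-body levels have been related to loss rates [7]. For a periodic box there is a three-particle quantization condition, with first steps towards four particles [8]. We know of no relation between harmonic-trap levels and the scattering matrix that covers general $N$ and channels with three or more fragments.

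In this paper we prove such a relation. Three questions are addressed. What is the $N$-atom Green's function on the scale of the level spacing? Which condition replaces the two-atom determinant? Can the scattering matrix be read back from the trap? For trap frequency $\omega\to0$, the condition on a level $\lambda$ near an energy $E$ will be
\begin{equation}\label{QC}
1\in{\rm spec}\,\big[e^{i\pi\lambda/\omega}D_\omega S(E)\big],
\end{equation}
where $S(E)$ is the full $N$-body scattering matrix and $D_\omega$ is the explicit operator (\ref{D}). The underlying mechanism is that fragments leaving the centre return together after half a period. This idea is known from the flat limit of anti-de Sitter space [9], from its two-particle non-relativistic version [10], and from the nonlinear Schr\"odinger equation [11]. Conditions built from a return map are also familiar in semiclassical quantization [12]. Our main input is Skibsted's stationary scattering theory in free space [13].

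We take $N\ge2$ atoms and put $\hbar=m=1$. The centre of mass separates. On $X=\{x\in\mathbb R^{3N}:\sum x_i=0\}$ the free-space and trapped Hamiltonians are
\begin{equation}
H=\tfrac12p^2+\sum_{i<j}v_{ij}(x_i-x_j),\qquad H_\omega=H+\tfrac12\omega^2x^2 .
\end{equation}
The $v_{ij}$ are real $C^2$ functions of either sign. With $\jp y=(1+y^2)^{1/2}$ we assume
\begin{equation}
|\partial^\gamma v_{ij}(y)|\le C\jp y^{-\mu-|\gamma|},\qquad|\gamma|\le2,\quad\mu>1 .
\end{equation}
A van der Waals tail has $\mu=6$. The eigenvalues and orthonormal eigenfunctions of $H_\omega$ are $E_n$ and $\Psi_n$. Inner products are antilinear on the left, and $\lesssim$ means $\le$ up to a constant independent of $\omega$. We fix a smooth cutoff $\chi$ equal to $1$ on $|y|\le1$ and to $0$ on $|y|\ge2$.

A decomposition $a$ into two or more clusters splits $x$ into an internal part $x^a$ and an intercluster part $x_a\in X_a$, with $d_a=\dim X_a\ge3$. Then $H=H^a+\frac12p_a^2+I_a$, where $I_a$ is the interaction between clusters. A channel $\alpha$ consists of $a$ and a member $\varphi_\alpha$ of an orthonormal basis of bound states of $H^a$. Its energy $\varepsilon_\alpha$ is a threshold. For $N$ separate atoms, $\varphi_\alpha=1$ and $\varepsilon_\alpha=0$. We assume that $\jp{x^a}^k\varphi_\alpha\in L^2$ for all $k$. This is automatic unless some cluster has a bound state exactly at one of its own thresholds [14].

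An energy $E$ above the lowest threshold is called {\it admissible} if it is neither a threshold nor an eigenvalue of $H$. Only a closed countable set is excluded. The open channels are those with $\varepsilon_\alpha<E$. Their amplitudes form the space $\hh=\bigoplus_{\alpha}L^2(\mathbb S_a)$, where $\mathbb S_a$ is the unit sphere of $X_a$. A function $f\in L^2(X_a)$ in channel $\alpha$ has the on-shell amplitude $f(\lambda)(\nu)=q^{(d_a-2)/2}\hat f(q\nu)$, with $q^2=2(\lambda-\varepsilon_\alpha)$. Put $J_\alpha f=\varphi_\alpha\otimes f$, and let
$$\Omega_\pm=\bigoplus_\alpha\,\mathop{\mbox{s-lim}}_{t\to\pm\infty}e^{itH}J_\alpha e^{-it(\varepsilon_\alpha+p_a^2/2)}$$
be the wave operators. The scattering matrix $S(\lambda)$ is the on-shell part of $\Omega_+^*\Omega_-$. With $A_0=\{|x|<1\}$ and $A_j=\{2^{j-1}\le|x|<2^j\}$, the Besov norms are
$$\|\psi\|_B=\sum_j2^{j/2}\|\psi\|_{L^2(A_j)},\qquad\|u\|_{B^*}=\sup_j2^{-j/2}\|u\|_{L^2(A_j)} .$$

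The following facts hold at every admissible $\lambda$ (see [15] for the first and [13] for the others).
\begin{itemize}
\item $R(z)=(H-z)^{-1}$ has a boundary value $R(\lambda+i0):B\to B^*$, locally bounded and weakly continuous in $\lambda$.
\item There are strongly continuous maps $\Gamma_\pm(\lambda):B\to\hh$ such that $\Gamma_\pm(\lambda)\psi=(\Omega_\pm^*\psi)(\lambda)$ for almost every $\lambda$, and
\begin{equation}\label{pars}
\pi\|\Gamma_\pm(\lambda)\psi\|^2={\rm Im}\,\ip\psi{R(\lambda+i0)\psi}.
\end{equation}
\item $S(\lambda)$ is unitary and strongly continuous, and $\Gamma_+=S\Gamma_-$.
\end{itemize}
We write $\Gamma=\Gamma_-(E)$. Thus $\Gamma^*g$ is the scattering state with incoming amplitude $g$.

Between collisions the clusters move under the oscillator $h_a=\frac12(p_a^2+\omega^2x_a^2)$. Indeed
\begin{equation}\label{inter}
H_\omega J_\alpha=J_\alpha(\varepsilon_\alpha+h_a)+\big(I_a+\tfrac12\omega^2|x^a|^2\big)J_\alpha .
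\end{equation}
The oscillator spectrum gives $e^{-i\pi h_a/\omega}=e^{-i\pi d_a/2}P$, where $P$ is the parity in $X_a$. Accordingly we define
\begin{equation}\label{D}
(D_\omega g)_\alpha(\nu)=e^{-i\pi(\varepsilon_\alpha/\omega+d_a/2)}\,g_\alpha(-\nu).
\end{equation}

Our first task is to bound the trapped Green's function $R_\omega(z)=(H_\omega-z)^{-1}$ down to the scale of the level spacing.

\stmt{Lemma 1.}{\it Let $\lambda$ lie in a compact set of admissible energies and let $\omega$ be small. If $u\in D(H_\omega)$ and $(H_\omega-\lambda)u=\psi+r$, then
\begin{equation}\label{apr}
\|u\|_{B^*}\lesssim\|\psi\|_B+\omega^{1/2}\|u\|+\omega^{-1/2}\|r\| .
\end{equation}
If $K$ is fixed, $|z-\lambda|\le K\omega$ and ${\rm dist}(z,{\rm spec}\,H_\omega)\ge\omega/K$, then}
\begin{equation}\label{lap}
\|R_\omega(z)\psi\|_{B^*}+\omega^{1/2}\|R_\omega(z)\psi\|\lesssim\|\psi\|_B .
\end{equation}

\pf It suffices to work near one admissible $E$. Let $A=\frac12(x\cdot p+p\cdot x)$. The Mourre estimate [16] states that $i[H,A]\ge c>0$ on a spectral interval of $H$ around $E$. Since $i[H,A]$ is $H$-bounded, it follows that
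$$\ip u{i[H,A]u}\ge c\|u\|^2-C\|u\|\,\|(H-E)u\| .$$
Choose $w\in C_c^\infty(X)$ with $w(y)=y^2/2$ for $|y|\le2$. Put $W=\delta^2w(\omega x/\delta)$ and $\tilde H=H+W$. The functions $W$, $x\cdot\nabla W$ and $(x\cdot\nabla)^2W$ are $O(\delta^2)$ uniformly in $\omega$. For a small fixed $\delta$, the last inequality therefore holds for $\tilde H$ with $c/2$ in place of $c$. The first two commutators of $\tilde H$ with $A$ are uniformly $\tilde H$-bounded.

Under these conditions Mourre's theory [17] bounds $(\tilde H-z)^{-1}$ from the interpolation space $(D(A),L^2)_{1/2,1}$ to its dual, uniformly for nonreal $z$ near $E$. The bound is also uniform in $\omega$, because the direct sum over any sequence of frequencies satisfies the same hypotheses. For a large constant $k$, the operator $\tilde R=(\tilde H+k)^{-1}$ maps $\jp x^{-1}L^2$ into $D(A)$ uniformly. By interpolation it maps $B$ into $(D(A),L^2)_{1/2,1}$. The identity
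$$(\tilde H-z)^{-1}=\tilde R+(z+k)\tilde R^2+(z+k)^2\tilde R(\tilde H-z)^{-1}\tilde R$$
then gives a uniform bound from $B$ to $B^*$.

Let $\chi_\omega=\chi(\omega x/\delta)$. On its support $\tilde H=H_\omega$, so
$$(\tilde H-\lambda-i\omega)\chi_\omega u=\chi_\omega(\psi+r-i\omega u)+\tfrac12[p^2,\chi_\omega]u .$$
For functions supported there, $\|\cdot\|_B\lesssim\omega^{-1/2}\|\cdot\|$. The commutator term has norm $\lesssim\omega(\|u\|+\|pu\|)$, and the equation gives $\|pu\|\lesssim\|u\|+\|\psi+r\|$. Finally $\|(1-\chi_\omega)u\|_{B^*}\lesssim\omega^{1/2}\|u\|$. This proves (\ref{apr}).

For $u=R_\omega(\lambda+i\omega)\psi$ we have $\omega\|u\|^2\le\|\psi\|_B\|u\|_{B^*}$. Together with (\ref{apr}) this gives (\ref{lap}) at $z=\lambda+i\omega$. For the other $z$, the spectral theorem gives $\|R_\omega(z)\psi\|\lesssim\|R_\omega(\lambda+i\omega)\psi\|$, and (\ref{apr}) applies again.\done

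Next we follow the fragments out to their turning points. Call $f$ a {\it packet} in channel $\alpha$ if $\hat f\in C_c^\infty(X_a)$ and no two clusters have equal velocities on ${\rm supp}\,\hat f$. The amplitudes $f(E)$ of packets span a dense subspace of $\hh$. Put
$$\Phi_\omega(t)=J_\alpha e^{-it(\varepsilon_\alpha+h_a)}f,\qquad\tau=\frac\pi{2\omega},\qquad s=\frac{\sin\omega t}\omega .$$
We allow $\omega=0$, with $\tau=\infty$ and $s=t$. For $|t|\le\tau$ we have $2|t|/\pi\le|s|\le|t|$.

\stmt{Lemma 2.}{\it Let $\Delta$ be a bounded interval in $[0,\tau]$ or in $[-\tau,0]$, and let $|k(t)|\le1$. Then $\|\int_\Delta k\Phi_\omega dt\|\lesssim|\Delta|^{1/2}$. If $|t|\ge L\ge1$ on $\Delta$, and $\psi\in L^2$ is fixed and compactly supported, then}
$$\Big\|\int_\Delta k\,I_a\Phi_\omega\,dt\Big\|_B\lesssim L^{1-\mu},\qquad\int_\Delta|\ip{\Phi_\omega}\psi|\,dt\lesssim L^{-1}.$$

\pf Mehler's formula gives
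\begin{equation}\label{mehler}
|e^{-ith_a}f|(x_a)=|s|^{-d_a/2}\,\big|\widehat{e^{i\kappa y^2/2}f}\big|(x_a/s),\qquad\kappa=\frac{\cos\omega t}s .
\end{equation}
Hence $|\ip f{e^{-ith_a}f}|\lesssim\jp t^{-3/2}$ for $|t|\le\tau$. Expanding the squared norm proves the first bound.

Now expand $e^{i\kappa y^2/2}$ to order $\ell$. Each Taylor term has its Fourier transform supported in ${\rm supp}\,\hat f$, and the remainder is $O(|t|^{-\ell})$ in Schwartz space. For $T\le|t|\le2T$ and a small fixed $\eta$, put
$$\Xi=\big\{x:\ x_a=\sigma\xi,\ \ \xi\in{\rm supp}\,\hat f,\ \ 2T/\pi\le|\sigma|\le2T,\ \ |x^a|\le\eta T\big\}.$$
By (\ref{mehler}) and the decay of $\varphi_\alpha$, the norm of $\jp x\Phi_\omega(t)$ outside $\Xi$ is $O(T^{-\ell})$ for every $\ell$. On $\Xi$, both $|x|$ and all distances between atoms of different clusters are comparable to $T$. This gives the last bound. It also shows, with the first bound, that the times $T\le|t|\le2T$ contribute $\lesssim T^{1/2}\,T^{-\mu}\,T^{1/2}$ to the Besov norm. Summing over $T=2^jL$ completes the proof.\done

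The packets serve to read off incoming and outgoing amplitudes. Suppose that $(H_\omega-z)u=\psi$, and put $b(t)=e^{-izt}\ip{\Phi_\omega(t)}u$. By (\ref{inter}),
\begin{equation}\label{bprime}
b'(t)=ie^{-izt}\Big[\ip{\Phi_\omega}\psi-\ip{(I_a+\tfrac12\omega^2|x^a|^2)\Phi_\omega}u\Big].
\end{equation}
This also holds for $\omega=0$ and $u\in B^*$.

\stmt{Lemma 3.}{\it Let $E$ be admissible, $u\in B^*$ and $(H-E)u=\psi$, where $\psi\in L^2$ has compact support. Then $u=R(E+i0)\psi+\Gamma^*g$ for some $g\in\hh$. For every packet, with $\omega=0$ and $z=E$,}
\begin{equation}\label{amp}
b(-\infty)=\ip{f(E)}g,\qquad b(+\infty)=\ip{f(E)}{S(E)(g+2\pi i\Gamma\psi)} .
\end{equation}

\pf Put $u_0=u-R(E+i0)\psi$. The local elliptic estimate gives $\|(H-E-i/L)\chi(x/L)u_0\|\le CL^{-1/2}$. For compactly supported $\psi'$ and large $L$, therefore,
$$|\ip{\psi'}{u_0}|^2\le C^2L^{-1}\|R(E-i/L)\psi'\|^2=C^2\,{\rm Im}\,\ip{\psi'}{R(E+i/L)\psi'} .$$
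By (\ref{pars}), the right side tends to $\pi C^2\|\Gamma\psi'\|^2$. The Riesz theorem gives $u_0=\Gamma^*g$.

To prove (\ref{amp}), replace $E$ by a nearby variable $\lambda$, with $g$ and $\psi$ fixed. By (\ref{bprime}) and Lemma 2, the limits $b(\pm\infty)$ exist uniformly in $\lambda$. They are therefore continuous in $\lambda$, and it suffices to check (\ref{amp}) after integration against $k\in C_c^\infty$. Let $G$ be the channel vector with amplitudes $k(\lambda)g$, and let $\check k(t)=\int k(\lambda)e^{-i\lambda t}d\lambda$. Then
\begin{align*}
\int k(\lambda)e^{-i\lambda t}\,\Gamma_-(\lambda)^*g\,d\lambda&=e^{-itH}\Omega_-G,\\
\int k(\lambda)e^{-i\lambda t}R(\lambda+i0)\psi\,d\lambda&=i\int_0^\infty\check k(t-t')e^{-it'H}\psi\,dt' .
\end{align*}
The second vector tends to zero in norm as $t\to-\infty$. It equals $2\pi i\,e^{-itH}k(H)\psi+o(1)$ as $t\to+\infty$. Pair both vectors with $\Phi_0(t)$, and use $e^{itH}\Phi_0(t)\to\Omega_\pm f$ and $\Gamma_+=S\Gamma_-$. This gives the integrated form of (\ref{amp}).\done

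Take $u=\Gamma^*g$, integrate (\ref{bprime}) over $t<0$, and compare with (\ref{amp}). We obtain explicit sources with prescribed amplitudes:
\begin{equation}\label{src}
\psi_f=J_\alpha f-i\int_{-\infty}^0e^{iEt}I_a\Phi_0(t)\,dt\in B,\qquad\Gamma\psi_f=f(E).
\end{equation}
In particular $\Gamma$ has dense range.

We can now close the orbit. From here on $E$ is admissible, $\omega\to0$ along a sequence, and $\lambda_\omega\to E$ is real. We suppose that $e^{i\pi(\lambda_\omega-\varepsilon_\alpha)/\omega}$ converges for each open channel. Every sequence has a subsequence of this kind. Define the unitary operator
\begin{equation}
U=\mathop{\mbox{s-lim}}\ e^{i\pi\lambda_\omega/\omega}D_\omega S(E).
\end{equation}

\stmt{Lemma 4.}{\it Let $\zeta\in\mathbb C$ and $z=\lambda_\omega+\omega\zeta$, and let $\psi\in L^2$ have compact support. Suppose that
$$(H_\omega-z)u_\omega=\psi+r_\omega,\qquad\|u_\omega\|=O(\omega^{-1/2}),\qquad\|r_\omega\|=o(\omega^{1/2}).$$
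Then $u_\omega$ is bounded in $B^*$. Each weak$^*$ limit point has the form $R(E+i0)\psi+\Gamma^*g$, with}
\begin{equation}\label{ret}
g=e^{i\pi\zeta}U\,(g+2\pi i\Gamma\psi).
\end{equation}

\pf Boundedness follows from (\ref{apr}). Pass to a subsequence with limit $u$. Then $(H-E)u=\psi$, so Lemma 3 applies. Write $b_\omega^f$ and $b^f$ for the functions $b$ formed with $u_\omega$ and with $u$. The factor $e^{-izt}$ is bounded for $|t|\le\tau$. Hence (\ref{bprime}) and Lemma 2 give
$$|b^f_\omega(\pm\tau)-b^f_\omega(\pm L)|\lesssim L^{-1}+L^{1-\mu}+\tau^{1/2}\|r_\omega\|+\tau\omega^2\|u_\omega\| .$$
The last two terms tend to zero. For fixed $L$, Mehler's formula gives $\Phi_\omega(\pm L)\to\Phi_0(\pm L)$ in $B$, so $b^f_\omega(\pm L)\to b^f(\pm L)$. Letting $L\to\infty$ afterwards, we find $b_\omega^f(\pm\tau)\to b^f(\pm\infty)$.

The times $\tau$ and $-\tau$ are half a period apart, so that exactly
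$$b_\omega^{Pf}(-\tau)=e^{i\pi(z/\omega-\varepsilon_\alpha/\omega-d_a/2)}\,b_\omega^f(\tau).$$
Pass to the limit and insert (\ref{amp}). Since the amplitudes $f(E)$ span a dense subspace, (\ref{ret}) follows.\done

\stmt{Theorem 1 (Green's function).}{\it For ${\rm Im}\,\zeta>0$ and $\psi,\psi'\in B$,}
\begin{equation}\label{green}
\ip{\psi'}{R_\omega(\lambda_\omega+\omega\zeta)\psi}\ \longrightarrow\ \ip{\psi'}{R(E+i0)\psi}+2\pi i\,\Big\langle\Gamma\psi',\frac{e^{i\pi\zeta}U}{1-e^{i\pi\zeta}U}\,\Gamma\psi\Big\rangle .
\end{equation}

\pf For compactly supported $\psi$, the bound (\ref{lap}) allows us to apply Lemma 4 to $u_\omega=R_\omega(\lambda_\omega+\omega\zeta)\psi$. Since $|e^{i\pi\zeta}|<1$, equation (\ref{ret}) has exactly one solution. All limit points therefore coincide and are given by (\ref{green}). General $\psi$ follows by density and (\ref{lap}).\done

To extract the levels, put $\theta_n=(E_n-\lambda_\omega)/\omega$. For an interval $\Delta$ of length less than $2$, let ${\cal N}_U(\Delta)$ be the rank of the spectral projection of $U$ on the arc $\{e^{-i\pi\theta}:\theta\in\Delta\}$. For $F\in C_c(\mathbb R)$ define
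$$F^\sharp(e^{-i\pi\theta})=2\sum_{j\in\mathbb Z}F(\theta+2j).$$

\stmt{Theorem 2 (levels and wave functions).}{\it

\noindent{\rm(a)} For $F\in C_c(\mathbb R)$ and $\psi,\psi'\in B$,
\begin{equation}\label{meas}
\frac1\omega\sum_nF(\theta_n)\,\ip{\psi'}{\Psi_n}\ip{\Psi_n}\psi\ \longrightarrow\ \ip{\Gamma\psi'}{F^\sharp(U)\Gamma\psi}.
\end{equation}
{\rm(b)} For open $\Delta$, $\ \liminf\#\{n:\theta_n\in\Delta\}\ge{\cal N}_U(\Delta)$. In particular, whenever $e^{-i\pi\theta}\in{\rm spec}\,U$, there is a level $\lambda_\omega+\omega\theta+o(\omega)$.

\noindent{\rm(c)} If $\theta_{n(\omega)}\to\theta$, then $\omega^{-1/2}\Psi_{n(\omega)}$ is bounded in $B^*$. Each limit point is a scattering state $\Gamma^*g$ with $Ug=e^{-i\pi\theta}g$, possibly with $g=0$.}

\pf (a) By polarization we may take $\psi'=\psi$. The imaginary part of the left side of (\ref{green}) is $\int{\rm Im}\,(\theta-\zeta)^{-1}$ against the measure $\omega^{-1}\sum_n|\ip{\Psi_n}\psi|^2\delta_{\theta_n}$. By (\ref{pars}), the imaginary part of the right side is
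$$\pi\,{\rm Re}\,\ip{\Gamma\psi}{(1+e^{i\pi\zeta}U)(1-e^{i\pi\zeta}U)^{-1}\Gamma\psi}.$$
The partial fraction expansion of the cotangent gives
$$\pi\,{\rm Re}\,\frac{1+e^{i\pi(\zeta-\theta)}}{1-e^{i\pi(\zeta-\theta)}}=2\sum_{j\in\mathbb Z}{\rm Im}\,\frac1{\theta+2j-\zeta}.$$
So the right side is the Poisson integral of the measure that appears on the right of (\ref{meas}). Pointwise convergence of Poisson integrals implies vague convergence of the positive measures.

(b) Let $k\le{\cal N}_U(\Delta)$ be finite. Choose $F\ge0$ supported in $\Delta$ so that $F^\sharp(U)$ has rank at least $k$. As $\Gamma$ has dense range, there are $\psi_1,\dots,\psi_k$ for which the matrix $\ip{\Gamma\psi_i}{F^\sharp(U)\Gamma\psi_j}$ is nonsingular. By (\ref{meas}), the operator $F((H_\omega-\lambda_\omega)/\omega)$ has rank at least $k$ for small $\omega$.

(c) Apply Lemma 4 with $\zeta=\theta$ and $\psi=0$.\done

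It remains to ask whether there are further levels, with wave functions that avoid the centre. Some are to be expected, because the fragments may miss one another. We show that there are no others in two cases. Let $\Sigma_3$ be the lowest threshold with three or more clusters ($\Sigma_3=\infty$ if $N=2$).

\smallskip\noindent{\it Case I.} $N$ is arbitrary and $E<\Sigma_3$. Here ${\cal D}_\omega$ denotes the set of energies $\varepsilon_\alpha+\omega(j+\frac32)$, with $\alpha$ open and $j=0,1,\dots$

\smallskip\noindent{\it Case II.} $N=3$, $E>0$, $\mu\ge4$, and no pair has a zero-energy bound state or resonance. Precisely, with $\rho=\jp y^{-2}$, the operator $1+\rho(\frac12p^2)^{-1}v\rho^{-1}$ on $L^2(\mathbb R^3)$ is invertible for each pair. Dimers are allowed. Here ${\cal D}_\omega$ denotes the set of three-atom trap levels obtained by keeping at most one pair potential. It is known from the two-atom problem.

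\stmt{Theorem 3 (converse).}{\it In Case I or II, suppose that ${\rm dist}(\lambda_\omega,{\cal D}_\omega)\ge c\omega$ with $c>0$. Then the spectrum of $U$ on the arc $|\theta|<c$ is discrete. For every closed interval $\Delta\subset(-c,c)$ whose endpoints do not correspond to eigenvalues of $U$, and for all small $\omega$,}
$$\#\{n:\theta_n\in\Delta\}={\cal N}_U(\Delta).$$

\pf The essential claim is the following.

\smallskip\noindent$(*)$ Let $|\theta|<c$ and $\lambda=\lambda_\omega+\omega\theta$. Along no subsequence are there unit vectors $u=u_\omega$ such that $r=(H_\omega-\lambda)u$ has norm $o(\omega)$ and $\omega^{-1/2}u\to0$ weak$^*$ in $B^*$.

\smallskip
Assume $(*)$ for the moment. Suppose the number of $\theta_n$ in $\Delta$ were unbounded. Along a subsequence, some $k_\omega\to\infty$ of them would then lie in windows shrinking to one point. In the span of their eigenfunctions, choose a unit vector orthogonal to the first $k_\omega-1$ members of a dense sequence in $B$. By (\ref{apr}), these vectors contradict $(*)$. So the number is bounded, and ${\cal N}_U$ is locally finite on $(-c,c)$ by Theorem 2(b).

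Now let $k$ of the $\theta_n$ converge to $\theta$ along a subsequence. Theorem 2(c) supplies $g_1,\dots,g_k\in\ker(U-e^{-i\pi\theta})$, and $(*)$ shows that they are linearly independent. Thus $\limsup\#\{n:\theta_n\in\Delta\}\le{\cal N}_U(\Delta)$. Theorem 2(b) gives the opposite inequality.

To prove $(*)$, suppose that such vectors exist. By (\ref{apr}), $\omega^{-1/2}u$ is bounded in $B^*$. By the equation it is also locally bounded in $H^1$. Rellich's theorem gives
\begin{equation}\label{small}
\|\jp x^{-\sigma}u\|=o(\omega^{1/2})\qquad\mbox{for every }\sigma>\tfrac12 .
\end{equation}

{\it Case I.} The open channels are finite in number and have two clusters. For each of them, (\ref{inter}) gives
$$(\varepsilon_\alpha+h_a-\lambda)J_\alpha^*u=J_\alpha^*\big(r-I_au-\tfrac12\omega^2|x^a|^2u\big).$$
For two clusters $|I_a|\lesssim\jp{x^a}^\mu\jp x^{-\mu}$, so $\|J_\alpha^*I_au\|_B\lesssim\|\jp x^{-\mu/2}u\|$. The number $\lambda-\varepsilon_\alpha$ is at distance at least $(c-|\theta|)\omega$ from ${\rm spec}\,h_a$. Applying (\ref{lap}) to the three-dimensional oscillator, we obtain
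\begin{equation}\label{chan}
\|J_\alpha^*u\|\lesssim\omega^{-1}(\|r\|+\omega^2)+\omega^{-1/2}\|\jp x^{-\mu/2}u\|=o(1).
\end{equation}

By the HVZ theorem [18], the spectrum of a two-cluster $H^a$ is discrete below $\Sigma_3$. Hence $H^a\ge E+c_0-C\sum J_\alpha J_\alpha^*$ with $c_0>0$, where the sum runs over the open channels of $a$. Take a Ruelle--Simon partition $\sum_aj_a(x/L)^2=1$ over two-cluster decompositions [18]. Here $|\nabla j_a|\le C$, and on the support of $j_a(x/L)$ we have $|I_a|\le CL^{-\mu}$ for $|x|\ge L$. Since $|j_a(x/L)-j_a(x_a/L)|\le C|x^a|/L$, we also have
$$\|J_\alpha^*j_a(x/L)u\|\le\|J_\alpha^*u\|+C/L .$$
The IMS localization formula, (\ref{small}) and (\ref{chan}) now give
$$E+o(1)=\ip u{H_\omega u}\ge\ip u{Hu}\ge E+c_0-C/L-o(1).$$
This is false for large $L$.

{\it Case II.} We use a decomposition of Faddeev type, with estimates modelled on [19]. Let $a,b$ label pairs, and put
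$$K_0=\tfrac12(p^2+\omega^2x^2),\quad R_0=(K_0-\lambda)^{-1},\quad R_b=(K_0+v_b-\lambda)^{-1},\quad\rho_b=\jp{x^b}^{-2}.$$
Note that $\jp x\lesssim\jp{x^a}\jp{x^b}$ for $a\ne b$. The proof has three steps.

\smallskip{\it Step 1: the free resolvent.} Let $h$ be a $d$-dimensional oscillator, and let the real number $e$ lie at distance $\gtrsim\omega$ from $\omega(\mathbb Z+d/2)$. Put $M=e^{i\pi(e/\omega-d/2)}P$. Then $(1-M)^{-1}$ is uniformly bounded, and integration over half a period gives
\begin{equation}\label{osc}
(h-e)^{-1}=i\int_0^\tau e^{it(e-h)}dt+\frac{iM}{1-M}\int_{-\tau}^\tau e^{it(e-h)}dt .
\end{equation}
Under $K_0$, the operator $x^b$ evolves into $x^b\cos\omega t+sp^b$. In suitable axes, its components have the commutators $i\kappa s\,\delta_{jk}$ with those of $x^a$, where $|\kappa|=1$ for $a=b$ and $|\kappa|=\frac12$ otherwise. They thus form a canonical pair. Since $\rho\in L^2(\mathbb R^3)$, the Hilbert--Schmidt bound for a function of position times a function of momentum yields
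\begin{equation}\label{disp}
\|\rho_ae^{-itK_0}\rho_b\|\lesssim\jp t^{-3/2},\qquad|t|\le\tau .
\end{equation}
Insert this in (\ref{osc}). For the second bound below, expand the square as in Lemma 2. We find
\begin{equation}\label{R0}
\|\rho_aR_0\rho_b\|\lesssim1,\qquad\|R_0\rho_b\|\lesssim\omega^{-1/2}.
\end{equation}

\smallskip{\it Step 2: the pair resolvent.} Let $\Pi_b$ project on the negative eigenvalues of the trapped pair Hamiltonian $H^b_\omega$, and put $Q_b=1-\Pi_b$. By the min-max principle, these eigenvalues converge to the finitely many dimer energies. By Agmon's estimate, their eigenfunctions have uniformly bounded moments. We claim that
\begin{equation}\label{pair}
\|\rho_bQ_bR_b\rho_b\|\lesssim1 .
\end{equation}
Expand in the oscillator states of the third atom. We must then bound $\rho Q_b(H^b_\omega-e)^{-1}\rho$ for $e=\lambda-\omega(j+\frac32)$. These $e$ lie at distance $\gtrsim\omega$ from both ${\rm spec}\,H^b_\omega$ and $\omega(\mathbb Z+\frac32)$. Fix a small $\delta>0$.

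For $e\le-\delta$ the bound is immediate. For $e\ge-\delta$ the dimer poles stay at a fixed distance, so $Q_b$ may be omitted. For $e\ge\delta$ we use (\ref{lap}) for two atoms; all positive energies are admissible by Kato's theorem.

For $|e|\le\delta$ we use (\ref{osc}) with $d=3$, multiplied by $\rho$ on both sides. As $(e,\omega)\to0$, the integrands converge in Hilbert--Schmidt norm for $t\ne0$, by Mehler's formula. They are dominated as in (\ref{disp}). The first term tends to $\rho(\frac12p^2)^{-1}\rho$. The second tends to zero, because the two boundary values of the free resolvent agree at zero energy. The non-resonance hypothesis and the resolvent equation now bound $\rho(H^b_\omega-e)^{-1}\rho$, provided $\delta$ and $\omega$ are small. This proves (\ref{pair}).

Since $R_b=R_0-R_bv_bR_0$ and $|v_b|\lesssim\rho_b^2$, it follows that
\begin{equation}\label{Tb}
\rho_bQ_bR_b=T_b\,\rho_bR_0,\qquad\|T_b\|\lesssim1 .
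\end{equation}

\smallskip{\it Step 3: the contradiction.} The argument for (\ref{chan}), applied to the trapped dimer states, gives $\|\Pi_bu\|=o(1)$. So $\tilde u=u-\sum_b\Pi_bu$ has norm tending to $1$. It satisfies
$$(H_\omega-\lambda)\tilde u=Z+r',\qquad Z=\sum_b(\Pi_bI_b-I_b\Pi_b)u,\qquad\|r'\|=o(\omega).$$
The projection $\Pi_b$ localizes $x^b$. Moreover $|I_b|\lesssim\jp{x^b}^4\jp x^{-4}$ and $\Pi_b\tilde u=-\sum_{a\ne b}\Pi_b\Pi_au$. With (\ref{small}), therefore,
$$\|\jp x^2Z\|+\|\Pi_b\tilde u\|+\|\jp x^{-1}\tilde u\|\lesssim\|\jp x^{-1}u\|=o(\omega^{1/2}).$$
Put $Y=\sum_b\|\rho_b\tilde u\|$. From $\tilde u=R_b(Z+r'-I_b\tilde u)$, (\ref{R0}) and (\ref{Tb}),
\begin{equation}\label{Y}
Y\lesssim o(\omega^{1/2})+\sum_{a\ne b}\|\rho_bR_0v_a\tilde u\| .
\end{equation}

Split $v_a\tilde u=G_0+G$, with $G_0=\chi(x^b/L)v_a\tilde u$. For fixed $L$,
$$\|\rho_a^{-1}G_0\|\lesssim L\|\jp x^{-1}\tilde u\|=o(\omega^{1/2}),$$
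so by (\ref{R0}) $G_0$ contributes $o(\omega^{1/2})$ to (\ref{Y}). Pairing the equation for $\tilde u$ with $\rho_a^2\tilde u$ and dropping the positive trap term gives $\|p\rho_a\tilde u\|\lesssim Y+o(\omega^{1/2})$. Hence
$$\|\rho_a^{-1}G\|+\|pG\|\lesssim Y+o(\omega^{1/2}).$$
Write $G=\sum_jx^b_jG_j$, with $G_j=x^b_jG/|x^b|^2$. Then
$$\cos\omega t\ e^{-itK_0}G=\sum_j\big(x_j^b\,e^{-itK_0}G_j-s\,e^{-itK_0}p^b_jG_j\big).$$
Since $|x^b|\ge L$ on the support of $G$, this gives
$$\|\rho_be^{-itK_0}G\|\lesssim(T/L)(\|G\|+\|pG\|)$$
for $|t|\le T$, where $T\ge1$ is fixed and $\omega$ is small. For $|t|>T$ we use (\ref{disp}). By (\ref{osc}),
$$\|\rho_bR_0G\|\lesssim\big(T^{-1/2}+T^2/L\big)\big(Y+o(\omega^{1/2})\big).$$
Choose first $T$ and then $L$ large. Then (\ref{Y}) gives $Y=o(\omega^{1/2})$. Finally, $\tilde u=R_0(Z+r'-\sum_av_a\tilde u)$, and (\ref{R0}) gives $\|\tilde u\|=o(1)$. This contradiction proves $(*)$.\done

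\begin{center}
{\bf Results and Discussion}
\end{center}

Equation (\ref{green}) gives the trapped Green's function for every $N$. It is the free-space Green's function plus a geometric series over returns to the centre, each return contributing one factor of the scattering matrix. The sequence $\lambda_\omega\to E$ was arbitrary, so the formula holds locally uniformly over the admissible energies. Permutations of identical atoms commute with all the operators used, as do rotations when the forces are central. The theorems therefore hold in each symmetry sector, in particular for bosons.

Condition (\ref{QC}) takes the place of the two-atom determinant of [1]. If finitely many channels are open, the limit defining $U$ holds in norm. Theorem 2(b) then shows that every solution $\lambda\to E$ of (\ref{QC}) lies within $o(\omega)$ of a true level. Theorem 3 gives the converse, with multiplicities, away from ${\cal D}_\omega$.

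For central forces below $\Sigma_3$, each angular momentum sector is finite-dimensional, and the condition reads
$$\det\big[1-e^{i\pi\lambda/\omega}D_\omega S(E)\big]=0 .$$
This is the weak-trap form of the coupled-channel relations [5], derived here from the microscopic $N$-body Hamiltonian. For two atoms, $S=e^{2i\delta_l}$ and $P=(-1)^l$. We then recover $\lambda=\omega(2n+l+\frac32-2\delta_l/\pi)$, the large-$n$ form of [2,3].

The wave functions are determined as well. For a simple eigenvalue of $U$ in Theorem 3, comparison of Theorem 2(a) and 2(c) gives $\|g\|^2=2$. Near the centre, $\Psi_n$ is thus asymptotically $\sqrt{2\omega}$ times the scattering state whose incoming amplitude is the normalized eigenvector of $U$.

The relation can also be inverted, for every $N$ and every admissible $E$. In (\ref{meas}) take $\lambda_\omega=E$ and $F(\theta)=\frac12e^{-i\pi\theta}(1-|\theta|/2)_+$, so that $F^\sharp(U)=U$. Use the sources (\ref{src}), with a packet $f$ in channel $\alpha$ and a packet $f'$ in a channel $\beta$ of intercluster dimension $d$. This gives
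\begin{multline}
\ip{f'(E)}{S_{\beta\alpha}(E)f(E)}=\lim_{\omega\to0}\frac{e^{i\pi d/2}}{2\omega}\sum_n\Big(1-\frac{|E_n-E|}{2\omega}\Big)_+\\
\times e^{-i\pi(E_n-\varepsilon_\beta)/\omega}\,\ip{\psi_{Pf'}}{\Psi_n}\ip{\Psi_n}{\psi_f}.
\end{multline}
No subsequence is needed here, since the limit does not depend on the limiting phases. Every element of the scattering matrix, including three-body recombination and breakup into any number of fragments, is thus obtained from the trap eigenstates within $2\omega$ of $E$.

The results have definite limits. The number $N$ is fixed, the potentials are bounded, and no rate is proved for the error $o(\omega)$. Levels within $O(\omega)$ of a threshold are not covered, so neither is the condensate ground state. Outside Cases I and II we have not excluded levels that violate (\ref{QC}). By Theorem 2(a), however, such levels carry asymptotically no weight in the Green's function near the centre of the trap.

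\end{document}
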